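\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[all,cmtip]{xy}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\tW}{\widetilde{W}}
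\newcommand{\git}{/\!/}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cusp}{\mathrm{cusp}}
\newcommand{\Spr}{\mathrm{Spr}}
\newcommand{\modu}{\textup{-mod}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cusp}{Cusp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Vect}{Vect}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

\begin{document}

\title{Derived categories of modular character sheaves}
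\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dg category of character sheaves on any complex reductive group $G$, connected or not, with coefficients in any commutative ring in which the order of the Weyl group of $G^\circ$ is invertible. It is a finite direct sum of categories of local systems on explicit spaces. The condition on the coefficients is optimal. We also show that for $SL_3$ this description does not come from an equivalence of sheaves of categories on $T\git W$, contrary to an expectation of P.~Li.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Springer correspondence}
Let $H$ be a connected complex reductive group, with Weyl group $W_H$ and unipotent variety $\cU_H$. Lusztig \cite{Lu84} showed that all simple equivariant perverse sheaves on $\cU_H$ arise from cuspidal ones by parabolic induction. Using purity, Rider--Russell \cite{RR} and Li \cite{Li1} extended this to the derived and dg categories, for coefficients of characteristic zero. The modular version of Lusztig's theory is due to Achar--Henderson--Juteau--Riche.

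For $u\in\cU_H$ put $A_H(u)=\pi_0Z_H(u)$. Every prime dividing $|A_H(u)|$ divides $|W_H|$ \cite[\S2.1]{AHJR4}. Let $e_u$ be the sum of the central idempotents of those irreducible complex representations of $A_H(u)$ which give cuspidal local systems. This set of representations is Galois stable, so
$$e_u\in\ZZ[1/|W_H|][A_H(u)].$$
If $e_u\neq0$, then $Z_H(u)^\circ$ is the product of $Z(H)^\circ$ and a unipotent group. We shall use the following facts.

\begin{thm}[\cite{Lu84,Lu85}; {\cite[Cor.~2.12]{AHJR1}, \cite[\S7.1]{AHJR3}, \cite[Thm.~1.3]{AHJR4}}]\label{springer}
Let $k$ be an algebraically closed field in which $|W_H|\ne0$. Let $\cE$ be an irreducible equivariant $k$-local system on the class $j:O\hookrightarrow\cU_H$ of $u$.
\begin{enumerate}
\item If $e_u$ acts by $1$ on $\cE_u$, then $j_!\cE\simeq j_*\cE$. This complex is orthogonal, in the equivariant derived category, to all complexes induced from proper Levi subgroups. Viewed as a complex on $[\fh,\fh]$, its Fourier--Sato transform has nilpotent support.
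\item Otherwise $\mathrm{IC}(O,\cE)$ is a direct summand of a perverse sheaf induced from a proper Levi subgroup.
\end{enumerate}
\end{thm}

\subsection{Character sheaves}
From now on $G$ is a complex reductive group, \emph{not necessarily connected}, $W$ is the Weyl group of $G^\circ$, and $k$ is a commutative ring. Let $\Sh(G/G)$ be the dg category of conjugation equivariant complexes of sheaves of $k$-modules on $G$. Following \cite{MV,Gi}, let $\Ch(G)\subset\Sh(G/G)$ consist of the objects with singular support in $G\times\cN$, where $\cN\subset\fg^*$ is the nilpotent cone. Let $\Ch_c(G)$ consist of the constructible ones, with perfect stalks. When $k$ is a field, let $\Ch_c^\heartsuit(G)$ consist of the perverse ones.

For $k=\CC$, Li \cite[Thm.~1.4]{Li1} found a block decomposition of these categories when $G$ is simple and simply-connected. In \cite{Li2} he extended it to all connected $G$. We remove the connectedness assumption and find the exact range of coefficients.

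For a semisimple element $s\in G$ write $G_s=Z_G(s)^\circ$. A \emph{layer} is a coset $C=sS$, where $S=Z(G_s)^\circ$. The torus $S$ and the group $M:=G_s=Z_G(C)^\circ$ depend only on $C$. The set $C^\reg=\{x\in C: G_x=M\}$ is Zariski open and dense in $C$. There are finitely many conjugacy classes of layers (cf.\ \cite[\S3]{Lu03}). The group $W_M$ is a subquotient of $W$.

\begin{defn}
A \emph{cuspidal datum} is a pair $\bc=(C,u)$, where $C$ is a layer and $u\in\cU_M$ satisfies $e_u\neq0$. Let $N_\bc\subset G$ be the stabilizer of $(C,u)$, and put
$$X_\bc=C/N_\bc\quad\text{(homotopy quotient)},\qquad \Gamma_\bc=\pi_1(X_\bc).$$
\end{defn}

We shall see that $N_\bc^\circ=Z_M(u)^\circ$, which acts trivially on $C$. Hence $\Gamma_\bc$ is an extension of $\pi_0(N_\bc)$ by $X_*(S)$, and it contains $A_M(u)$ as a normal subgroup. The only other nonzero homotopy group is $\pi_2(X_\bc)=X_*(S)$. Let $\Loc(X_\bc)^\cusp$ be the dg category of local systems on $X_\bc$ such that $e_u$ acts by $1$ on the cohomology of the stalks. Our main theorem is the following.

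\begin{thm}\label{main}
Let $G$ be any complex reductive group, and let $k$ be any commutative ring in which $|W|$ is invertible. There are equivalences
$$\Ch(G)\simeq\bigoplus_{\bc}\Loc(X_\bc)^\cusp,\qquad \Ch_c(G)\simeq\bigoplus_\bc\Loc_c(X_\bc)^\cusp,$$
where $\bc$ runs over the conjugacy classes of cuspidal data. The local system attached to $\cF$ agrees over $C^\reg/N_\bc$ with the $e_u$-part of the pullback of $\cF$ along $x\mapsto xu$. If $k$ is a field, the second equivalence is $t$-exact after a shift on each summand, and
$$\Ch_c^\heartsuit(G)\simeq\bigoplus_\bc e_uk[\Gamma_\bc]\modu^\heartsuit_{\mathrm{fd}}.$$
\end{thm}

No assumption is made on $|\pi_0(G)|$. The assumption on $|W|$ cannot be weakened, for any $G$. To state this, let $T\subset B\subset G^\circ$ be a maximal torus and a Borel subgroup. Let $\Spr$ be the pushforward of the constant sheaf along $B/B\to G/G$. The \emph{principal} datum $(T,1)$ has $X_\bc=T/N_G(T)$. Under Theorem~\ref{main}, $\Spr$ corresponds to the local system given by the regular representation $k[N_G(T)/T]$.

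\begin{prop}\label{sharp}
Let $k$ be a field whose characteristic divides $|W|$. Then no exact functor $\Loc_c(T/N_G(T))\to\Ch_c(G)$ takes $k[N_G(T)/T]$ to a shift of $\Spr$.
\end{prop}

\begin{rmk}
Lusztig's character sheaves on disconnected groups \cite{Lu03} are only $G^\circ$-equivariant. The proof of Theorem~\ref{main} applies unchanged to that setting: one replaces $N_\bc$ by $N_\bc\cap G^\circ$ and takes data up to $G^\circ$-conjugacy. We do not treat ground fields of positive characteristic, and we give no substitute for Theorem~\ref{main} when $|W|$ is not invertible.
\end{rmk}

The proofs in \cite{Li1,Li2} glue categories over an alcove, following \cite{LN}, and obtain formality from weights. We use neither gluing nor weights. The cuspidal part of a parabolic restriction is a local system on $C$, and over $C^\reg$ it does not depend on the parabolic. Each Weyl chamber determines an open subset of $C^\reg$ which is homotopy equivalent to $C$. This gives isomorphisms between the restriction functors for different parabolics. (Such independence was shown for perverse sheaves in \cite{Gi93}, and at the dg level over $\CC$, using weights, in \cite{Li2}.) We do not prove that these isomorphisms are coherent. Instead we show that their average is idempotent up to a nilpotent error, and we cut out the equivalence with a lifted idempotent.

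\subsection{Algebraic description of character sheaves}
Let $\Sy_{V[1]}$ denote the exterior algebra on $V$, placed in degree $-1$, and let $\#$ denote the smash product. Put $\fz_\bc=X_*(S)\otimes k$.

\begin{cor}\label{algebraic}
If $|W|\cdot|\pi_0(G)|$ is invertible in $k$, then
$$\Ch(G)\simeq\bigoplus_\bc e_uk[\Gamma_\bc]\#\Sy_{\fz_\bc[1]}\modu ,$$
and $\Ch_c(G)$ corresponds to the modules which are perfect over $k$.
\end{cor}

Suppose that $G$ is simple and simply-connected, with affine simple roots $\widetilde\Delta$ and affine Weyl group $\tW$. For $I\subsetneq\widetilde\Delta$, let $L_I\subset G$ be the connected reductive subgroup containing $T$ with simple roots $I$. Let $c_I$ be the number of cuspidal local systems on $\cU_{L_I}$ in characteristic zero. Put $\fz_I=X_*(Z(L_I)^\circ)\otimes k$ and $\tW^I=N_{\tW}(\tW_I)/\tW_I$. The case $k=\CC$ of the next statement is the main theorem of \cite{Li1}.

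\begin{cor}\label{sc}
Let $G$ be simple and simply-connected, and let $k$ be an algebraically closed field in which $|W|\neq0$. Then
$$\Ch(G)\simeq\bigoplus_{I\subsetneq\widetilde\Delta}\big(k[\tW^I]\#\Sy_{\fz_I[1]}\modu\big)^{\oplus c_I},$$
with the corresponding statements for $\Ch_c(G)$ and $\Ch_c^\heartsuit(G)$.
\end{cor}

\begin{eg}
Let $G=SL_3\rtimes\langle\theta\rangle$, with $\theta$ the pinned outer involution, and let $k=\ZZ[1/6]$. The non-identity component carries two cuspidal data. The first has $C=\theta T^\theta$, and $\Gamma_\bc=D_\infty\times\ZZ/2$ with $D_\infty$ the infinite dihedral group. The second has $C=\{s\}$, with $M=SL_2$, $s^2=-1\in M$ and $u$ regular, so that $\Gamma_\bc=\ZZ/4$. This component therefore contributes
$$k[D_\infty\times\ZZ/2]\#\Sy_{k[1]}\modu\ \oplus\ k[\sqrt{-1}]\modu .$$
\end{eg}

\subsection{Relation to the expected local description}
Let $G$ be connected and $k=\CC$. Consider the maps $\chi:G/G\to T\git W$ and $\pi:T\to T\git W$. For $V\subset T\git W$ open, let $\mathscr C(V)$ be the category of sheaves on $\chi^{-1}(V)$ with nilpotent singular support. In \cite[\S1.2]{Li2}, Li expects the block decomposition to come from an equivalence of sheaves of categories between $\mathscr C$ and an explicit sheaf $\mathscr M$ with the same stalks. For $G=SL_3$ this sheaf is
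$$\mathscr M(V)=\Loc\big(\pi^{-1}V;\Sy_{\ft[1]}\modu\big)^W\oplus\bigoplus_{z\in Z(G),\ \chi(z)\in V}\Vect^{\oplus2}.$$
We show that this strengthening is false.

\begin{thm}\label{nonlocal}
For $G=SL_3$, the sheaves of dg categories $\mathscr C$ and $\mathscr M$ are not equivalent on any neighbourhood of $\chi(1)$.
\end{thm}

The obstruction is a commutator in the graded affine Hecke algebra. A related phenomenon is Gunningham's non-splitting of the Mackey filtration for $D$-modules on $\fg/G$ \cite{Gu}.

\section{Preliminary on dg categories and sheaves}

All dg categories and functors are $k$-linear, and \emph{continuous} means colimit preserving. Complexes of sheaves may be unbounded; see \cite{RS} for the microlocal theory of \cite{KS} in this generality. We identify $\fg^*$ with $\fg$ by the trace form of a faithful representation of $G$.

\subsection{Lifting idempotents}

\begin{lem}\label{idem}
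Let $\cR$ be a dg algebra with cohomology in degrees $\le0$. Let $F:\mathcal D\to\cR\modu$ be a functor between cocomplete dg categories with a continuous right adjoint $F'$, and suppose that $FF'(\cR)$ has bounded cohomology. Let $\epsilon\in H^0\End(F)$ be such that $H^*(\epsilon_X)$ is idempotent for every $X\in\mathcal D$. Then there is a decomposition $F\simeq\Phi\oplus\Phi'$ whose projector onto $\Phi$ induces $H^*(\epsilon_X)$ on $H^*(FX)$ for every $X$.
\end{lem}

\begin{proof}
Put $\eta=\epsilon^2-\epsilon$. The continuous functor $FF'$ is given by an $\cR$-bimodule $\mathcal M$ with underlying module $FF'(\cR)$. The endomorphism $\eta F'$ of $\mathcal M$ is zero on cohomology. Since $\cR\otimes\cR^{op}$ is connective, bimodules have the usual $t$-structure, and on $\tau^{\le n}\mathcal M$ this endomorphism factors through $\tau^{\le n-1}\mathcal M$. As $\mathcal M$ is bounded, $\eta F'$ is nilpotent.

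By adjunction, $\zeta\mapsto\mathrm{counit}\circ\zeta F'$ is a bijection $H^0\End(F)\to H^0\Hom(FF',\mathrm{id})$. So $\eta$ is nilpotent, and $\ZZ[\epsilon]$ contains an idempotent congruent to $\epsilon$ modulo $\eta$. This idempotent splits, because the dg category of continuous functors is cocomplete.
\end{proof}

\subsection{Induction and restriction}
Let $\lambda$ be a cocharacter of $G$, let $U$ be the unipotent subgroup that it contracts, and let $Z_G(\lambda)^\circ\subset L\subset Z_G(\lambda)$. Put $P=L\ltimes U$ and consider
$$L/L\xleftarrow{\ q\ }P/P\xrightarrow{\ p\ }G/G .$$
The map $p$ is proper, so $\Ind=p_*q^*$ is continuous. The map $q$ is an affine space bundle followed by a $U$-gerbe. So $\Ind$ has a left adjoint $\Res$, with stalks
$$(\Res\cF)_l=R\Gamma_c(lU,\cF)[2\dim U].$$
The same formulas define $\Ind$ and $\Res$ on unipotent varieties.

Let $L^\reg$ be the set of $l\in L$ with no nonzero fixed vector in $\fg/\fl$. For such $l$, the group $U$ acts simply transitively on $lU$ by conjugation. Thus $q$ is an isomorphism over $L^\reg/L$, and canonically
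\begin{equation}\label{regres}
(\Res\cF)|_{L^\reg/L}\simeq\cF|_{L^\reg/L}.
\end{equation}
For $y\in G$ semisimple, let $a_y:\cU_{G_y}/G_y\to G/G$ be the map $u\mapsto yu$.

The next lemma collects standard facts (cf.\ \cite{MV} and \cite[\S8]{Lu85}). We prove them in the generality that we need.

\begin{lem}\label{indres}
\begin{enumerate}
\item $\Ind$ takes $\Ch(L)$ to $\Ch(G)$.
\item If $\cF\in\Ch(G)$, then $\Res\cF$ is locally constant along the cosets of $Z(L^\circ)^\circ$.
\item Let $y\in L$ be semisimple, $H=G_y$ and $u\in\cU_{H\cap L}$. Then $(\Res\cF)_{yu}\simeq(\Res^H_{H\cap P}\,a_y^*\cF)_u$.
\item Let $y\in G$ be semisimple and $H=G_y$. Then
$$a_y^*\Ind\cK\simeq\bigoplus_g\Ind^H_{H\cap{}^gP}\,a_y^*({}^g\cK),$$
a sum over finitely many $g\in G$, each satisfying $y\in{}^gL$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\xi$ be a covector in the singular support of $\Ind\cK$. By \cite[5.4.4, 5.4.5]{KS}, some conjugate of $\xi$ restricts on $\fp$ to the pullback of a nilpotent covector on $\fl$. This conjugate lies in $\mathfrak u^\perp=\fp$ and has nilpotent image in $\fl$. So it is nilpotent.

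(2) Let $\cF'$ be the pullback of $\cF$ under the multiplication $G\times U\to G$, and let $\cG$ be its $!$-pushforward along the first projection. The singular support of $\cF'$ lies in $(G\times\cN)\times T^*U$. By \cite[6.4.5]{KS}, the same holds for the extension by zero of $\cF'|_{G\times D}$, for any open ball $D\subset U$. Now $\cG$ is the colimit of the pushforwards of these sheaves, and the projection is proper on their supports. So $\cG$ has singular support in $G\times\cN$.

Moreover $\cG$ is pulled back from $G/U$. In the left trivialization its singular support therefore lies in $G\times(\cN\cap\fp)$. Nilpotent elements of $\fp$ are orthogonal to the centre of $\fl$, so $\cG$ is locally constant along the cosets of $Z(L^\circ)^\circ$. Finally, $\Res\cF$ is a shift of $\cG|_L$.

(3) Put $U'=U\cap H$. The semisimple part of any element of $yuU$ is $U$-conjugate to $y$. So conjugation gives a bijective morphism of smooth varieties $U\times^{U'}yuU'\to yuU$, which is an isomorphism. Since $U\to U/U'$ has a section, $yuU\simeq U/U'\times yuU'$. By equivariance $\cF$ is pulled back from the second factor, and $U/U'$ is an affine space.

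(4) The fibre product of $a_y$ and $p$ is $\{(u,gP):y,u\in{}^gP\}/H$. The orbits of $H$ on the fixed locus $(G/P)^y$ are open, by comparison of tangent spaces. So they are closed and finite in number. Each contains a point $gP$ with $y\in{}^gL$. Its stabilizer $H\cap{}^gP$ is the parabolic subgroup of $H$ defined by ${}^g\lambda$, with Levi factor $H\cap{}^gL$. Now apply proper base change.
\end{proof}

\subsection{Cuspidal sheaves}
Let $H$ be connected and reductive, with $|W_H|$ invertible in $k$. Call $\cG\in\Sh(\cU_H/H)$ \emph{cuspidal} if $e_u$ acts by $1$ on $H^*(\cG_u)$ for all $u$. In particular $\cG_u=0$ when $e_u=0$.

For the class $j:O\hookrightarrow\cU_H$ of $u$, we have $\Loc(O/H)=C_*(Z_H(u))\modu$. The idempotent $e_u$ is central in $H_*(Z_H(u))$, so it splits off a direct summand $\Loc(O/H)^\cusp$. Put
$$\Pi\cG=\bigoplus_Oj_*(j^*\cG)^\cusp .$$

\begin{prop}\label{cusp}
\begin{enumerate}
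\item $j_!\cL\simeq j_*\cL$ for $\cL\in\Loc(O/H)^\cusp$. Hence the cuspidal sheaves form the category $\bigoplus_O\Loc(O/H)^\cusp$, the functor $\Pi$ is left adjoint to its inclusion, and $(\Pi\cG)_u=e_u\cG_u$.
\item $\Pi\circ\Ind^H_Q=0$ for every proper parabolic subgroup $Q$.
\item If $\Pi\cG=0$ and $\Res^H_Q\cG=0$ for all proper $Q$, then $\cG=0$.
\item A cuspidal sheaf, viewed on $[\fh,\fh]$ by the logarithm, has nilpotent singular support.
\end{enumerate}
\end{prop}

\begin{proof}
Sheaves on the nilpotent cone which are $H$-equivariant are conic. So by \cite[5.5.5]{KS}, for (4) it suffices to show that the Fourier--Sato transform vanishes off the nilpotent cone. All four assertions are now vanishing statements.

The functors involved commute with colimits and with extension of scalars. For $j_*$ this holds because its stalks are the cohomology of finite CW complexes with local coefficients. A sheaf of $\ZZ[1/|W_H|]$-modules vanishes if its derived tensor product with every algebraically closed field over this ring vanishes. So, after restricting scalars, we may assume that $k$ is such a field.

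The algebra $C_*(Z_H(u))$ is connective with finite-dimensional cohomology. Hence $\Loc(O/H)$ is generated under colimits by shifts of irreducible local systems, and $\Sh(\cU_H/H)$ is generated by constructible objects. The same holds for Levi subgroups. Thus (1), (2) and (4) follow from Theorem~\ref{springer}(1).

For (3), adjunction and Theorem~\ref{springer} show that $\Hom^*(\cG,-)$ kills every simple perverse sheaf. It therefore kills every constructible object. Apply this to the pushforward of $k$ along $u:\mathrm{pt}\to\cU_H/H$. We find that the dual of $\cG_u$ is zero.
\end{proof}

\section{Derived Springer theory on groups}\label{sec:springer}

In this section $|W|$ is invertible in $k$. We fix a layer $C=sS$ which occurs in a cuspidal datum, with $M=G_s$. We put $N=N_G(C)$ and $\fz_\RR=X_*(S)\otimes\RR$.

\subsection{Chambers}
The set $C$ generates a diagonalizable group $D$. Its identity component lies in $M$ and centralizes $M$, so $D^\circ=S$. The connected group $N^\circ$ normalizes $D$ and hence centralizes it. Thus $N^\circ=M$.

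The group $D$ is the product of its maximal compact subgroup and $\exp(\fz_\RR)$. The second projection gives an $N$-equivariant trivial fibration
$$h:C\to\fz_\RR .$$
Let $\Sigma$ be the set of chambers cut out in $\fz_\RR$ by the nonzero weights $\alpha$ of $S$ on $\fg$. The eigenvalues of $x\in C$ on $\fg_\alpha$ have absolute value $e^{\alpha(h(x))}$. Hence
\begin{equation}\label{chamber}
\text{for }\tau\in\Sigma:\quad h^{-1}(\tau)\subset C^\reg,\ \text{ and }h^{-1}(\tau)\hookrightarrow C\text{ is a homotopy equivalence.}
\end{equation}

\begin{lem}\label{transitive}
The group $N\cap G^\circ$ acts transitively on $\Sigma$. In particular, $m:=|\Sigma|$ divides $|W|$.
\end{lem}

\begin{proof}
Let $\alpha$ be a nonzero weight, and let $\mu$ be an eigenvalue of $s$ on $\fg_\alpha$. Take a general point $x$ of a component of the hypersurface $\{sz:z\in S,\ \alpha(z)\mu=1\}$. Then $G_x\neq M$, and all weights of $S$ on $\fg^x$ are proportional to $\alpha$. So $M=Z_{G_x}(S)$ is a maximal proper Levi subgroup of $G_x$.

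Since $M$ carries a cuspidal local system, $N_{G_x}(M)/M$ has order two by \cite[Thm.~9.2]{Lu84}. Its generator acts on $\fz_\RR$ as a reflection in $\ker\alpha$. It fixes $x$, so it preserves $xS=C$.

Thus the image of $N\cap G^\circ$ in $GL(\fz_\RR)$ contains a reflection in every wall, and is transitive on $\Sigma$. This image is a subgroup of $N_{G^\circ}(S)/Z_{G^\circ}(S)$, which is a subquotient of $W$.
\end{proof}

For a manifold $V$ with an action of $N/M$, let $\Cusp(V)$ be the category of $N$-equivariant sheaves on $V\times\cU_M$ which are locally constant along $V$ and cuspidal on each $\{v\}\times\cU_M$. By Proposition~\ref{cusp}(1),
$$\Cusp(V)\simeq\bigoplus_u\Loc(V/Z_N(u))^\cusp,$$
where $u$ runs over representatives of the $N$-orbits in $\cU_M$ with $e_u\neq0$. So an equivariant map which is a homotopy equivalence induces an equivalence on $\Cusp$. The formula for $\Pi$ defines a projection onto $\Cusp(V)$ from the equivariant sheaves which are locally constant along $V$. It is left adjoint to the inclusion and commutes with pullback in $V$.

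Taking $V=C$ gives
\begin{equation}\label{blocks}
\Cusp(C)\simeq\bigoplus_{\bc=(C,u)}\Loc(X_\bc)^\cusp\simeq\cR\modu,\qquad\cR=\prod_{\bc=(C,u)} e_uC_*(\Omega X_\bc).
\end{equation}
The algebra $\cR$ has cohomology in degrees $[-\dim S,0]$. The complex underlying a module is the sum of the stalks at the points $(s,u)$.

\subsection{The functors $R$ and $I$}
Fix $\sigma\in\Sigma$, and let $L$ be its stabilizer in $N_G(S)$. Choose an $L$-fixed cocharacter $\lambda\in\sigma$, and form $P=L\ltimes U$. Then $L^\circ=Z_G(S)^\circ$, and $Z_L(x)^\circ=M$ for \emph{every} $x\in C$.

Put $N_\sigma=N\cap L$ and $Y=C\times\cU_M$. By Lemma~\ref{transitive}, $Y/N_\sigma=(Y\times\Sigma)/N$. Let $f:C\times\Sigma\to C$ be the projection. It is a covering of degree $m$.

\begin{lem}\label{iota}
The map $\iota:Y/N_\sigma\to L/L$, $(x,u)\mapsto xu$, is a closed embedding, and $\iota_*$ takes $\Cusp(C\times\Sigma)$ to $\Ch(L)$.
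\end{lem}

\begin{proof}
Let $Z\subset L$ be the set of elements whose semisimple part is $L$-conjugate into $C$. The map $C\to L\git L$ is finite, as one sees from characteristic polynomials in a faithful representation. So $Z$ is closed. If $l\in L$ conjugates $x\in C$ to $x'\in C$, then it conjugates $C=xS$ to $x'S=C$. Hence $L\times^{N_\sigma}Y\to Z$ is bijective.

Fix $x\in C$ and a nilpotent $X_0\in\fm$. The map
$$\mu:L\times\fm\to L,\qquad(l,X)\mapsto l\,x\exp(X)\,l^{-1}$$
is a submersion at $(1,X_0)$. Let $X$ be near $X_0$, with semisimple part $X_s$. The centralizer of $x\exp(X_s)$ in $\fl$ is the centralizer of $X_s$ in $\fm$. It has dimension $\dim M$ only if $X_s\in\mathrm{Lie}(S)$. So near $(1,X_0)$ we have $\mu^{-1}(Z)=L\times(\mathrm{Lie}(S)+\cN_M)$, where $\cN_M$ is the nilpotent cone of $\fm$. It follows that the above bijection is open, hence a homeomorphism.

For $\cK\in\Cusp(C\times\Sigma)$, the sheaf $\mu^*\iota_*\cK$ is locally pulled back from a cuspidal sheaf on $[\fm,\fm]$. Let $\xi$ be a covector at $x\exp(X_0)$ in the singular support of $\iota_*\cK$. The $L$-component of $\mu^*\xi$ vanishes, so $\xi\in\fm$ and $[X_0,\xi]=0$. The $\fm$-component of $\mu^*\xi$ is then $\xi$ itself. It is nilpotent by Proposition~\ref{cusp}(4).
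\end{proof}

By Lemma~\ref{iota} and Lemma~\ref{indres}(1),(2), we have an adjoint pair of continuous functors
$$R=\Pi\,\iota^*\Res:\ \Ch(G)\rightleftarrows\Cusp(C\times\Sigma)\ :\ I=\Ind\,\iota_* .$$
Put $Y^\reg=C^\reg\times\cU_M$, and let $a:Y^\reg/N\to G/G$ be the multiplication map. We have $Y^\reg\subset L^\reg$. So by \eqref{regres} and Lemma~\ref{indres}(2), $a^*\cF$ is locally constant along $C^\reg$ for $\cF\in\Ch(G)$. Define
$$\rho=\Pi\,a^*:\Ch(G)\to\Cusp(C^\reg).$$

\begin{lem}\label{regular}
Over $C^\reg$ there are natural isomorphisms $R\cF\simeq f^*\rho\cF$ and $a^*I\cK\simeq f_*\cK$. They identify the counit $RI\cK\to\cK$ with the counit $f^*f_*\cK\to\cK$.
\end{lem}

\begin{proof}
The first isomorphism is \eqref{regres}. Let $\cZ=q^{-1}(Y/N_\sigma)$, a closed substack of $P/P$. Since $q$ is an isomorphism over $Y^\reg/N_\sigma$, we have a square
$$\xymatrix{Y^\reg/N_\sigma\ar@{^(->}[r]\ar[d]_f&\cZ\ar[d]^p\\ Y^\reg/N\ar[r]^a&G/G,}$$
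whose top arrow is an open embedding. We claim that it is Cartesian.

A point of $\cZ$ lying over $(x,u)$ has semisimple part conjugate to $x$. If this is conjugate to an element of $C^\reg$, then $\dim G_x=\dim M$, so $x\in C^\reg$. Moreover, an element of $G$ which conjugates one point of $C^\reg$ to another normalizes $M$, $S$ and $C$. So it lies in $N$. This proves the claim. Proper base change now gives the second isomorphism and the compatibility of counits.
\end{proof}

\subsection{Descent along $f$}

\begin{thm}\label{block}
There is an adjoint pair $\Phi_C:\Ch(G)\rightleftarrows\Cusp(C):\Psi_C$ such that:
\begin{enumerate}
\item $\Phi_C\simeq\rho$ over $C^\reg$;
\item $\Psi_Cf_*\simeq I$, and $\Psi_C$ is a direct summand of $If^*$;
\item $\Psi_C$ is fully faithful.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: intertwiners.} Let $p_1,p_2:C\times\Sigma\times\Sigma\to C\times\Sigma$ be the two projections. By Lemma~\ref{regular}, the functors $p_1^*R$ and $p_2^*R$ are canonically isomorphic over $C^\reg$, since both are pulled back from $\rho$. Consider the $N$-stable open set
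$$V=\{(x,\tau,\tau'):h(x)\in\tau\}\subset C\times\Sigma\times\Sigma .$$
By \eqref{chamber}, $V$ lies over $C^\reg$, and the restriction $\Cusp(C\times\Sigma\times\Sigma)\to\Cusp(V)$ is an equivalence. So the canonical isomorphism over $V$ extends to an isomorphism of functors
$$\theta:p_1^*R\xrightarrow{\ \sim\ }p_2^*R .$$

Write $R_\tau\cF$ for the sheaf on $Y\times\{\tau\}$ underlying $R\cF$. Write $\theta_{\tau'\tau}:R_\tau\cF\to R_{\tau'}\cF$ for the components of $\theta$. Over $C^\reg$, the map $\cH^i(\theta_{\tau'\tau})$ is an endomorphism of the cohomology sheaf $\cH^i(\rho\cF)$, which is locally constant along $C^\reg$. It is the identity over $h^{-1}(\tau)$, and $C^\reg$ is connected. Therefore
\begin{equation}\label{identity}
\cH^i(\theta_{\tau'\tau})=\mathrm{id}\quad\text{over all of }C^\reg .
\end{equation}

\emph{Step 2: averaging.} Put $F=f_*R:\Ch(G)\to\Cusp(C)$. Its right adjoint $F'=If^*$ is continuous. With $g=fp_1=fp_2$, let $\epsilon$ be $1/m$ times the composite
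$$f_*R\xrightarrow{\mathrm{unit}}g_*p_1^*R\xrightarrow{\ \theta\ }g_*p_2^*R\xrightarrow{\mathrm{trace}}f_*R .$$
On the underlying sheaf $\bigoplus_\tau R_\tau\cF$, it is the matrix $\frac1m(\theta_{\tau'\tau})$. By \eqref{identity}, over $C^\reg$ it acts on $\cH^i(F\cF)=\cH^i(\rho\cF)^{\oplus\Sigma}$ as the averaging projector onto the diagonal. In particular it is idempotent on the cohomology of the stalks at $(s,u)$.

Identify $\Cusp(C)$ with $\cR\modu$ by \eqref{blocks}. By Lemma~\ref{regular}, the complex underlying $FF'(\cR)$ is a sum of $m^2$ copies of $\cR$, so it is bounded. Lemma~\ref{idem} now gives a direct summand $\Phi_C$ of $F$, whose cohomology sheaves over $C^\reg$ are the diagonal. Consider the maps
$$\rho\to f_*f^*\rho\simeq F\to\Phi_C\quad(\text{over }C^\reg),\qquad\qquad f^*\Phi_C\to f^*f_*R\to R .$$
Both induce isomorphisms on cohomology sheaves over $C^\reg$. So both are isomorphisms, the second one over all of $C$. The composite $f^*\rho\to f^*\Phi_C\to R\simeq f^*\rho$ is the identity on cohomology sheaves. This proves (1). Passing to right adjoints gives $\Psi_C$ and proves (2).

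\emph{Step 3: the counit.} We show that $\Phi_C\Psi_C\to\mathrm{id}$ is an isomorphism. Since $m$ is invertible, every object of $\Cusp(C)$ is a retract of some $f_*\cK$. So it suffices to treat
$$\kappa:\Phi_CI\cK\simeq\Phi_C\Psi_Cf_*\cK\to f_*\cK .$$
The map $f^*\Phi_CI\cK\to\cK$ adjoint to $\kappa$ is the counit of $(R,I)$.

Restrict to $C^\reg$, where $\Phi_CI\cK\simeq\rho I\cK\simeq f_*\cK$. Then $\cH^i(\kappa)$ is an $N$-equivariant endomorphism of $f_*\cH^i(\cK)$. By Lemma~\ref{regular}, its adjoint is the counit $f^*f_*\cH^i(\cK)\to\cH^i(\cK)$. So $\cH^i(\kappa)$ is the identity over $C^\reg$. Since both sides of $\kappa$ are locally constant along $C$, it is an isomorphism.
\end{proof}

\section{Proof of the main theorem and its corollaries}

Let $C$ run over representatives of the conjugacy classes of layers which occur in cuspidal data. By Theorem~\ref{block}(1), for any $y\in C^\reg$ we have
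\begin{equation}\label{test}
\Phi_C\cF=0\iff\Pi\,a_y^*\cF=0 .
\end{equation}

\begin{lem}\label{orth}
If $C'$ is not conjugate to $C$, then $\Phi_{C'}\Psi_C=0$.
\end{lem}

\begin{proof}
Take $y\in C'^{\,\reg}$, and put $H=G_y$. By \eqref{test} and Theorem~\ref{block}(2), it suffices to show that $\Pi\,a_y^*\Ind\iota_*\cK=0$. Apply Lemma~\ref{indres}(4). By Proposition~\ref{cusp}(2), $\Pi$ kills the terms with $H\cap{}^gP\neq H$.

Any other term has $H\subset{}^gL$. If it is nonzero, then $g^{-1}yg$ is $L$-conjugate to some $x\in C$, and $G_x\subset L$. Then $G_x=Z_L(x)^\circ=M$, so $x\in C^\reg$. This makes $C'$ conjugate to $C$, a contradiction.
\end{proof}

\begin{lem}\label{cons}
If $\cF\in\Ch(G)$ is nonzero, then $\Phi_C\cF\neq0$ for some $C$.
\end{lem}

\begin{proof}
Among the semisimple $y$ with $a_y^*\cF\neq0$, choose one for which $H=G_y$ has minimal dimension. Let $Q\subset H$ be a proper parabolic subgroup, defined by a cocharacter $\lambda$. Let $L=Z_G(\lambda)$, and let $P$ be the corresponding parabolic subgroup of $G$.

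For $u\in\cU_{H\cap L}$ and general $t\in\CC^\times$, we have $y\lambda(t)u\in L^\reg$. So Lemma~\ref{indres}(3),(2) and \eqref{regres} give
$$(\Res^H_Qa_y^*\cF)_u\simeq(\Res\cF)_{yu}\simeq(\Res\cF)_{y\lambda(t)u}\simeq\cF_{y\lambda(t)u}.$$
The last stalk is zero by minimality, because $G_{y\lambda(t)}=H\cap L\neq H$. Proposition~\ref{cusp}(3) now gives $\Pi\,a_y^*\cF\neq0$. So the layer $C=yZ(H)^\circ$ occurs in a cuspidal datum, and $\Phi_C\cF\neq0$ by \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The functor $\Phi=(\Phi_C):\Ch(G)\to\bigoplus_C\Cusp(C)$ has right adjoint $\Psi=\bigoplus_C\Psi_C$. The counit is an isomorphism by Theorem~\ref{block}(3) and Lemma~\ref{orth}, and $\Phi$ is conservative by Lemma~\ref{cons}. So $\Phi$ is an equivalence. Together with \eqref{blocks} and Theorem~\ref{block}(1), this gives the first equivalence and its description over $C^\reg$.

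The stalks of $\Phi_C\cF$ are direct summands of stalks of $\cF$, and $If^*$ preserves constructibility. This gives the second equivalence.

Now let $k$ be a field. Perverse truncation does not enlarge the singular support of a constructible complex \cite[\S10.3]{KS}. So it preserves $\Ch_c(G)$, and hence each of its direct summands. Let $\cF=\Psi_C\cK$ lie in the summand indexed by $\bc=(C,u)$. It is supported on the closed set $p(\cZ)$. By the Cartesian square in Lemma~\ref{regular}, $Y^\reg/N$ is open in $p(\cZ)$ and $a^*\cF$ is cuspidal. So $a^*\cF\simeq\cK|_{Y^\reg}$, which is the clean extension of a complex of local systems on the smooth variety $\Ad(G)(C^\reg u)$.

Restriction to an open subset of the support is $t$-exact, and so is clean extension. Hence $\Phi_C[-d_\bc]$ is $t$-exact on this summand, where $d_\bc=\dim\Ad(G)(C^\reg u)$. Taking hearts gives the last equivalence.
\end{proof}

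For $C=T$ we have $L=N_\sigma$. So Theorem~\ref{block}(2) shows that $\Psi_T$ takes $k[N_G(T)/T]$ to $\Spr$, as asserted in the introduction.

\begin{proof}[Proof of Proposition~\ref{sharp}]
Let $\ell$ be the characteristic of $k$, let $F=N_G(T)/T$, and let $F_\ell\subset F$ be a Sylow $\ell$-subgroup. The module $k[F_\ell]$ has a filtration with $|F_\ell|$ trivial quotients. So $k[F]$ has a filtration with $|F_\ell|$ quotients isomorphic to $k[F/F_\ell]$. If the functor existed, every stalk of $\Spr$ would have Euler characteristic divisible by $|F_\ell|$.

The stalk at a regular unipotent element is $k^{|\pi_0(G)|}$. Since $|F|=|W|\cdot|\pi_0(G)|$ and $\ell$ divides $|W|$, the number $|F_\ell|$ does not divide $|\pi_0(G)|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{algebraic}]
We first show that $n=|\pi_0(N_\bc)|$ is invertible in $k$. The group $\pi_0(N_\bc)$ is an extension of a subgroup of $N/M$ by $A_M(u)$. The index of $N\cap L^\circ$ in $N$ divides $|W|\cdot|\pi_0(G)|$. The group $(N\cap L^\circ)/M$ embeds in $\pi_0(K^s)$, where $K=L^\circ/S$.

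Consider the isogeny $Z(K)^\circ\times K_{sc}\to K$. The order of its kernel involves only primes dividing $|W|$. The group $K_{sc}^s$ is connected \cite[Thm.~8.1]{St}. The element $s^{|\pi_0(G)|}$ lies in $L^\circ$ and so acts trivially on $Z(K)^\circ$. By the norm map, $|\pi_0(G)|$ therefore kills $\pi_0((Z(K)^\circ)^s)$. It follows that $|\pi_0(K^s)|$ is invertible, and hence so is $n$.

Let $Q$ be the quotient of $N_\bc$ by its unipotent radical. It is an extension of $\pi_0(N_\bc)$ by $S$, and the class of this extension is killed by $n$. So $Q/S[n]\simeq S\rtimes\pi_0(N_\bc)$. The map
$$X_\bc\simeq C/Q\to C/(S\rtimes\pi_0(N_\bc))\simeq B(S\rtimes\Gamma_\bc)$$
is an isomorphism on $\pi_1$ and multiplication by $n$ on $\pi_2$. Thus $C_*(\Omega X_\bc)\simeq k[\Gamma_\bc]\#C_*(S)$.

The normalized chains $C_*(S)$ form a strictly graded commutative dg algebra, in which odd elements square to zero. Since $n$ is invertible, the surjection from $1$-cycles onto $H_1(S)=\fz_\bc$ has a $\pi_0(N_\bc)$-equivariant linear section. This section extends to an equivariant quasi-isomorphism $\Sy_{\fz_\bc[1]}\to C_*(S)$. Now apply \eqref{blocks}.
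\end{proof}

\begin{proof}[Proof of Corollary~\ref{sc}]
Let $\mathbb A_I\subset X_*(T)\otimes\RR$ be the affine span of the face $I$ of the fundamental alcove. Up to conjugacy, a layer is the image $C_I$ of the complexification of some $\mathbb A_I$ under $\exp(2\pi i\,\cdot)$, and then $M=L_I$. Since maximal tori of $M$ are conjugate, two such layers are conjugate exactly when the affine subspaces are $\tW$-conjugate. For the same reason $\pi_1(C_I/(N/M))=\tW^I$.

Suppose $c_I>0$. By \cite[Lemma~5.1]{Li1}, $\tW^I$ is a Coxeter group acting on $\mathbb A_I$, with the face $I$ as an alcove. Its finite standard parabolic subgroups are $W^I_J=N_{L_J}(L_I)/L_I$, for $I\subset J\subsetneq\widetilde\Delta$. In particular, all faces open in $\mathbb A_I$ are conjugate, so $C_I$ is conjugate to no other $C_{I'}$.

Let $\bc=(C_I,u)$, and choose $\phi:SL_2\to M$ associated with $u$. By \cite[Prop.~2.6]{Lu88}, $S$ is a maximal torus of $Z_{L_J}(\phi)^\circ$, and the Weyl group of $Z_{L_J}(\phi)^\circ$ maps isomorphically onto $W^I_J$. So $N$ preserves the $M$-class of $u$, and $\Gamma_\bc$ is an extension of $\tW^I$ by $A_M(u)$.

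We also obtain homomorphisms $W^I_J\to\Gamma_\bc$, by taking the lifts which fix the face $J$. They are compatible with inclusions $J\subset J'$. Their images commute with $A_M(u)=\pi_0Z_M(\phi)$, because $Z_M(\phi)$ normalizes $Z_{L_J}(\phi)^\circ$ and centralizes $S$. By the Coxeter presentation they glue to a splitting, so $\Gamma_\bc\simeq\tW^I\times A_M(u)$.

Finally, $e_uk[A_M(u)]$ is a product of matrix algebras, one for each cuspidal local system on the class of $u$. Now apply Corollary~\ref{algebraic} and Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem~\ref{nonlocal}}

Here $G=SL_3$ and $k=\CC$. Suppose that $\mathscr C\simeq\mathscr M$ near $\chi(1)$. By the exponential map, we may work on $\fg/G$ over $D$, the image in $\ft\git W$ of a small $W$-stable ball in $\ft$. Then
$$\mathscr M(D)=\CC[W]\#\Sy_{\ft[1]}\modu\oplus\Vect^{\oplus2}.$$
We write $\Spr$ for the pushforward of $\CC$ along the Grothendieck--Springer map $\widetilde\fg\to\fg$.

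\subsection{The image of the Springer sheaf}
Over a small contractible open set $V\subset D^\reg$, both categories are $\Sy_{\ft[1]}\modu$, and $\Spr|_V=\CC^{\oplus6}$. An autoequivalence of $\Sy_{\ft[1]}\modu$ preserves finite-dimensional modules, since they are detected by $\Hom$ from compact objects. If such a module has cohomology in two different degrees, then its top and bottom cohomology give a nonzero self-extension of negative degree. So the autoequivalence takes $\CC$ to a shift of $\CC$.

The algebra $\End^0(\Spr)=\CC[W]$ injects into $\End^0(\Spr|_V)$. So the image of $\Spr$ in $\mathscr M(D)$ has no component in $\Vect^{\oplus2}$. Up to shift, it is therefore a six-dimensional representation of $W$ with endomorphism algebra $\CC[W]$. Its multiplicities are $1,1,2$ in some order, so it is the regular representation.

Put $\cB=\pi_*\CC$. Taking endomorphisms, we get an equivalence of sheaves of dg algebras on $D$:
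$$\cA:=\chi_*\mathcal End(\Spr)\ \simeq\ \cA_0:=\CC[W]\#(\cB\otimes\Sy_{\ft^*[-2]}),$$
where $\Sy_{\ft^*[-2]}$ is the polynomial algebra on $\ft^*$ in degree $2$. Both sides lie in degrees $\ge0$. Since $\Spr$ is the intermediate extension of its restriction to the regular semisimple locus, both have
$$\cH^0=\cE:=\CC[W]\#\cB=j_*\mathcal End(\cV).$$
Here $j:D^\reg\hookrightarrow D$, the pushforward is underived, and $\cV=j^*\cB$.

An automorphism of $\cE$ comes from an isomorphism $\cV\otimes\cL\simeq\cV$, with $\cL$ a local system of rank one. Such an $\cL$ is trivial or is the sign local system. So the automorphism is conjugation by a unit of $\CC[W]$, possibly composed with $w\mapsto\mathrm{sgn}(w)w$. All of these extend to $\cA_0$. We may therefore assume that $\cA\simeq\cA_0$ is the identity on $\cE$.

\subsection{The centralizer of $\cB$}
Consider the derived centralizer
$$Z(\cA)=\Ext^*_{\cB\otimes\cB}(\cB,\cA).$$
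It is a graded algebra on which $W$ acts by conjugation, and it depends only on the map $\cE\to\cA$. The algebra $Z(\cA_0)$ contains $\Sy_{\ft^*[-2]}$ as a $W$-stable subalgebra. Hence
\begin{equation}\label{commuting}
Z^2(\cA)\text{ contains a copy of the representation }\ft^*\text{ whose elements commute.}
\end{equation}

Let $\fg'=\fg\times_{\ft\git W}\ft$, and let $\Spr'$ be the pushforward of $\CC$ along $\widetilde\fg\to\fg'$. Pushforward along the finite map $\fg'\to\fg$ identifies sheaves on $\fg'$ with $\chi^*\cB$-modules on $\fg$, and it takes $\Spr'$ to $\Spr$. Since $\Spr'$ is conic, we get $Z(\cA)=\End^*_G(\Spr')$. The action of $W$ comes from the $W$-equivariant structure on the intersection complex $\Spr'$.

Now add equivariance for the scaling action of $\CC^\times$, with parameter $\hbar$. The same pushforward gives a $W$-equivariant algebra map
$$Z_\hbar:=\End^*_{G\times\CC^\times}(\Spr')\longrightarrow\mathbb H:=\End^*_{G\times\CC^\times}(\Spr).$$
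By \cite{Lu88,Lu95} (see also \cite[Thm.~A]{So}), $\mathbb H$ is the graded affine Hecke algebra. That is, $\mathbb H=\Sy_{\ft^*[-2]}\otimes\CC[\hbar]\otimes\CC[W]$ as a vector space, where $\ft^*$ acts by Chern classes on $\widetilde\fg$ and $\hbar$ is central. After rescaling $\hbar$, the cross relation is
$$s_\alpha x-s_\alpha(x)s_\alpha=\langle x,\alpha^\vee\rangle\hbar\qquad(x\in\ft^*,\ \alpha\text{ simple}).$$

The algebra $Z_\hbar$ is the equivariant Borel--Moore homology of $\widetilde\fg\times_{\fg'}\widetilde\fg$. The stratum of relative position $w$ in this variety is a vector bundle over $G/(B\cap{}^wB)$, with fibre $\ft^w\oplus(\mathfrak n\cap{}^w\mathfrak n)$. Its dimension is $\dim\fg-d(w)$, where $d(w)=\operatorname{codim}\ft^w$. So $Z_\hbar$ is free over $\Sy_{\ft^*[-2]}[\hbar]$, on generators of degrees $2d(w)$. In particular $Z(\cA)=Z_\hbar/\hbar$ and $\dim Z_\hbar^2=6$.

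The image of $Z^2_\hbar$ in $\mathbb H$ contains $\ft^*$ and $\hbar$, and it is stable under conjugation by $W$. By the cross relation it contains $\hbar s_\alpha$ for every root $\alpha$. By dimension, $Z^2_\hbar$ maps isomorphically onto
$$E=\ft^*\oplus\CC\hbar\oplus\bigoplus_{\alpha>0}\CC\hbar s_\alpha .$$
Thus \eqref{commuting} gives a nonzero $W$-equivariant map $\varphi:\ft^*\to E$ with $[\varphi x,\varphi y]\in\hbar E$ for all $x,y$.

\subsection{The obstruction}
We show that no such $\varphi$ exists. We use Drinfeld's generators \cite{Dr}:
$$\tilde x=x-\tfrac\hbar2D_x,\qquad D_x=\sum_{\alpha>0}\langle x,\alpha^\vee\rangle s_\alpha .$$
They satisfy $w\tilde xw^{-1}=\widetilde{wx}$ and $[\tilde x,\tilde y]=-\frac{\hbar^2}4[D_x,D_y]$.

By equivariance, $\varphi x=\mu\tilde x+\hbar b(x)$. Here $\mu\in\CC$, and $b(x)=\sum_{\alpha>0}b_\alpha(x)s_\alpha$ is equivariant, so each $b_\alpha\in\ft$ is fixed by $s_\alpha$. Using $[\tilde x,s_\alpha]=\langle x,\alpha^\vee\rangle\tilde\alpha s_\alpha$, we get
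$$[\varphi x,\varphi y]=\mu\hbar\sum_{\alpha>0}(\alpha^\vee\wedge b_\alpha)(x,y)\,\tilde\alpha s_\alpha+\hbar^2\Big([b(x),b(y)]-\tfrac{\mu^2}4[D_x,D_y]\Big).$$
The space $\hbar E$ is spanned by the elements $\hbar\tilde x$, $\hbar^2$ and $\hbar^2s_\alpha$. Commutators of reflections are combinations of $3$-cycles. So both terms above must vanish.

The first term gives $\mu\,\alpha^\vee\wedge b_\alpha=0$. Since $s_\alpha$ fixes $b_\alpha$ and negates $\alpha^\vee$, either $b=0$ or $\mu=0$. Let $s,t$ be the simple reflections, and put $r=sts$.
\begin{itemize}
\item If $b=0$, then $\mu\ne0$. For the fundamental weights, $[D_{\omega_1},D_{\omega_2}]=[s+r,t+r]=ts-st\neq0$.
\item If $\mu=0$, then the image of $b$ is spanned by $s-t$ and $t-r$, and $[s-t,t-r]=3(st-ts)\neq0$.
\end{itemize}
In both cases the second term is nonzero for some $x,y$. This contradiction proves Theorem~\ref{nonlocal}.\qed

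\end{document}
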